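\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}

\title{Cohomology rings and derived categories of products of Hilbert schemes of points}
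\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  For every smooth projective surface $S$, we show that the partition
  $(a_1,\ldots,a_\ell)$ is determined by the cohomology ring of
  $S^{[a_1]} \times \cdots \times S^{[a_\ell]}$, and also by its
  derived category. In particular, distinct partitions give
  non-isomorphic varieties, as conjectured by Mukherjee and Pahari.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a connected smooth projective surface over $\bC$. Its
Hilbert scheme of $n$ points $S^{[n]}$ is smooth and projective of
dimension $2n$ \cite{Fogarty}. Every partition $\ba = (a_1, \ldots,
a_\ell)$ of $n$ gives another such variety,
\[ S^{[\ba]} \coloneqq S^{[a_1]} \times \cdots \times S^{[a_\ell]}. \]
Mukherjee and Pahari \cite{MP} study the classification of these
products. They settle the case of K3 surfaces, and conjecture that
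distinct partitions give non-isomorphic varieties in general.

It is natural to try to separate the $S^{[\ba]}$ by Euler
characteristics, Betti numbers or Hodge numbers, all of which are
known explicitly. This cannot work for all $S$. For example,
$(\bP^2)^{[2]}$ is the projectivization of a rank-$3$ bundle on the
dual plane, so it has the same class as $\bP^2 \times \bP^2$ in the
Grothendieck ring of varieties. Chern numbers do better. Oberdieck,
Song and Voisin \cite{OSV} show that the Milnor number of $S^{[n]}$ is
a non-zero multiple of $c_2(S)$, from which one can deduce that the
$S^{[\ba]}$ are pairwise non-isomorphic if $c_2(S) \neq 0$. However,
Chern numbers are in general determined neither by the homotopy type
nor by the derived category.

We prove the conjecture for all surfaces, with isomorphism replaced by
either of two much weaker relations.

\begin{theorem}
  Let $S$ be a connected smooth projective complex surface and let
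  $\ba, \bb$ be partitions. Each of the following implies $\ba = \bb$:
  \begin{enumerate}
  \item $H^*(S^{[\ba]}, \bC) \cong H^*(S^{[\bb]}, \bC)$ as graded
    $\bC$-algebras;
  \item $D^b(S^{[\ba]}) \simeq D^b(S^{[\bb]})$ as $\bC$-linear
    triangulated categories.
  \end{enumerate}
\end{theorem}

So, for $\ba \neq \bb$, the two products are neither homotopy
equivalent nor Fourier--Mukai partners. Both parts of the theorem rest
on the same two ingredients.
\begin{itemize}
\item Summed over $n$, the cohomology of $S^{[n]}$ is a Fock space, by
  G\"ottsche's formula \cite{Goettsche}. Belmans, Fu and Krug
  \cite{BFK} proved the same for Hochschild cohomology twisted by any
  power of the canonical bundle. We show that if such a Fock space has
  suitable odd generators, or moves in a suitable unbounded family,
  then dimensions alone recover $\ba$.
\item In the remaining cases, we use powers of classes of degree $2$.
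  Either their top power is a polynomial whose factorization recovers
  $\ba$, or their order of nilpotence stratifies a Grassmannian in a
  way that recovers $\ba$. For K3 surfaces, the polynomial is given by
  the Beauville--Fujiki relation. In general we need only the first
  four terms of its Taylor expansion.
\end{itemize}

\subsection{Outline of the paper}

Section~\ref{sec:algebra} is pure algebra. It gives criteria for
recovering a partition from a tensor product, using graded dimensions
(\S\ref{sec:fock}), top powers (\S\ref{sec:top-forms}) and orders of
nilpotence (\S\ref{sec:nilpotence}).

Section~\ref{sec:cohomology} proves the first part of the theorem. The
main step, in \S\ref{sec:intersections}, is that the top intersection
form on $H^2(S^{[n]})$ does not split into factors in disjoint sets of
variables when $b_1(S) = 0$ and $n \ge 2$.

Section~\ref{sec:derived} proves the second part. In \S\ref{sec:HS},
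we state the results we need on Hochschild--Serre cohomology. In
\S\ref{sec:large-twists}, large powers of the canonical bundle dispose
of all but six types of surfaces, which are treated in
\S\ref{sec:remaining}.

\section{Tensor products of graded algebras}
\label{sec:algebra}

\subsection{Fock spaces}
\label{sec:fock}

\subsubsection{}

We work over $\bC$. Superscripts on graded vector spaces denote
degree. A partition $\ba$ is determined by the numbers
\[ m_j(\ba) \coloneqq \#\{i : a_i \ge j\}, \qquad j \ge 1. \]

\subsubsection{}

\begin{lemma} \label{lem:binomial}
  Suppose that one of the two equalities
  \[ \prod_i \binom{N + a_i - 1}{a_i} = \prod_i \binom{N + b_i - 1}{b_i},
     \qquad \prod_i \binom{N}{a_i} = \prod_i \binom{N}{b_i} \]
  holds for infinitely many integers $N$. Then $\ba = \bb$.
\end{lemma}

\begin{proof}
  The equality holds as polynomials in $N$. The left hand side vanishes
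  to order exactly $m_j(\ba)$ at $N = 1-j$ in the first case, and at
  $N = j-1$ in the second.
\end{proof}

\subsubsection{}

\begin{definition} \label{def:fock}
  Let $W = (W_i)_{i \ge 1}$ be a sequence of finite-dimensional graded
  vector spaces, with $W_i$ concentrated in degrees $\ge 2i-2$. Give
  $W_i$ {\it weight} $i$. Let $F_n(W)$ be the weight-$n$ part of the
  free graded-commutative algebra on $\bigoplus_i W_i$, where signs
  depend only on degree. This is a finite-dimensional graded vector
  space. Set
  \[ F_\ba(W) \coloneqq \bigotimes_i F_{a_i}(W). \]
\end{definition}

\subsubsection{}

\begin{lemma} \label{lem:fock}
  Suppose $\dim W_1^0 = 1$, $W_1^1 \neq 0$ and $W_1^2 \neq 0$. If
  $F_\ba(W) \cong F_\bb(W)$ as graded vector spaces, then $\ba = \bb$.
\end{lemma}

\begin{proof}
  Choose homogeneous bases of the $W_i$, and basis elements $e \in
  W_1^0$, $\xi \in W_1^1$ and $\eta \in W_1^2$. Call a non-zero
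  monomial in the basis elements {\it reduced} if it does not involve
  $e$. Let $G_j(x)$ count reduced monomials of weight $j$ by degree.
  The Poincar\'e polynomial of $F_n(W)$ is then
  \[ P_n = G_0 + G_1 + \cdots + G_n, \qquad G_0 = 1. \]
  Since $\eta^j$ is reduced, $G_j \neq 0$. Let $g_j x^{o_j}$ be its
  lowest-order term.

  We claim that $o_j < o_{j+1}$ for all $j \ge 0$. Take a reduced
  monomial of weight $j+1$ and degree $o_{j+1}$. If it has a factor of
  weight $1$, that factor has positive degree, and we delete it.
  Otherwise, pick a factor of weight $i \ge 2$ and replace it by $\xi
  \eta^{i-2}$, which has weight $i-1$ and degree $2i-3 < 2i-2$. The
  result is non-zero because $\xi$ did not occur before. In both cases
  we obtain a reduced monomial of weight $j$ and smaller degree, which
  proves the claim.

  In particular $P_n(0) = 1$, and $P_j/P_{j-1} = 1 + g_j x^{o_j} +
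  O(x^{o_j+1})$ for $j \ge 1$. The Poincar\'e polynomial of $F_\ba(W)$
  is
  \[ \prod_i P_{a_i} = \prod_{j \ge 1} (P_j/P_{j-1})^{m_j(\ba)}. \]
  If $\ba \neq \bb$, let $j$ be minimal with $m_j(\ba) \neq m_j(\bb)$.
  By the claim,
  \[ \frac{\prod_i P_{a_i}}{\prod_i P_{b_i}}
     = 1 + \big(m_j(\ba) - m_j(\bb)\big) g_j x^{o_j} + O(x^{o_j+1}) \neq 1. \qedhere \]
\end{proof}

\subsection{Top forms}
\label{sec:top-forms}

\subsubsection{}

In the rest of this section, an {\it algebra} is a finite-dimensional,
non-negatively graded, graded-commutative $\bC$-algebra $A$ with $A^0
= \bC$ and $A^1 = 0$. The degree-$2$ part of a tensor product of
algebras is the direct sum of their degree-$2$ parts.

\begin{definition}
  Suppose the highest non-zero graded piece of $A$ is $A^{2d}$, and
  that it is one-dimensional. The {\it top form} of $A$ is the
  homogeneous polynomial
  \[ f_A\colon A^2 \to A^{2d} \cong \bC, \qquad y \mapsto y^d. \]
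  It is well-defined up to a non-zero scalar.
\end{definition}

If $A = \bigotimes_i A_i$ and every $A_i$ has a top form, then by the
multinomial theorem
\begin{equation} \label{eq:top-form-product}
  f_A\Big(\sum_i y_i\Big) = \prod_i f_{A_i}(y_i), \qquad y_i \in A_i^2,
\end{equation}
up to a non-zero scalar.

\subsubsection{}

\begin{definition}
  For a non-zero homogeneous polynomial $f$ on a vector space $H$, let
  $E(f) \subset H^\vee$ be the smallest subspace such that $f \in \Sym
  E(f)$. A factorization $f = f_1 \cdots f_r$ into non-constant
  polynomials is a {\it splitting} if the sum of the subspaces
  $E(f_i)$ is direct. A non-constant $f$ is {\it indecomposable} if it
  has no splitting with $r \ge 2$.
\end{definition}

Every factor of a non-zero element of $\Sym E$ lies in $\Sym E$. Hence
$E(gh) = E(g) + E(h)$. It follows that every non-constant $f$ has a
splitting into indecomposables, and that $f$ is indecomposable as soon
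as it has no splitting with $r = 2$.

\subsubsection{}

\begin{lemma} \label{lem:unique-splitting}
  The splitting of $f$ into indecomposables is unique up to order and
  scalars.
\end{lemma}

\begin{proof}
  Let $f = \prod_i f_i = \prod_j g_j$ be two such splittings. An
  irreducible factor $p$ of $f$ has $E(p) \neq 0$, so it divides
  exactly one $f_i$ and exactly one $g_j$. Therefore $f_i = \prod_j
  \gcd(f_i, g_j)$ up to a scalar. After discarding constants, this is
  a splitting of $f_i$, because $E(\gcd(f_i, g_j)) \subset E(g_j)$. So
  $f_i$ divides some $g_j$. By symmetry $g_j$ divides some $f_{i'}$,
  and necessarily $i' = i$.
\end{proof}

\subsection{Orders of nilpotence}
\label{sec:nilpotence}

\subsubsection{}

For one class of rational surfaces, the relevant algebras have no top
form. They satisfy the following condition instead.

\begin{definition}
  An algebra $A$ is {\it $n$-uniform}, for $n \ge 1$, if:
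  \begin{enumerate}
  \item $y^{n+1} = 0$ for all $y \in A^2$;
  \item there is a subspace $V \subset A^2$, of dimension $\ge 2$ and
    codimension $\le 1$, such that $y^n \neq 0$ for all non-zero $y
    \in V$.
  \end{enumerate}
\end{definition}

\subsubsection{}

\begin{lemma} \label{lem:uniform}
  Let $A = \bigotimes_i A_i$, where $A_i$ is $a_i$-uniform. Then the
  partition $\ba$ depends only on the isomorphism class of the graded
  algebra $A$.
\end{lemma}

\begin{proof}
  For $y \in A^2$, let $\ord(y)$ be the largest $j \ge 0$ with $y^j
  \neq 0$. Write $y = \sum_i y_i$ with $y_i \in A_i^2$. By the
  multinomial theorem, $\ord(y) = \sum_i \ord(y_i)$. For $s \ge 1$,
  let
  \[ Z_s \coloneqq \{P : \ord(y) = s \text{ for all non-zero } y \in P\} \subset \Gr(2, A^2). \]
  This subset depends only on $A$.

  Let $P \in Z_s$. Each function $y \mapsto \ord(y_i)$ attains its
  maximum on a dense open subset of $P \setminus \{0\}$. Their sum is
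  constant, so each of them is constant. If the $i$-th constant is
  zero, the projection $P \to A_i^2$ is zero. Otherwise the projection
  is injective. Its image then meets the subspace $V_i \subset A_i^2$
  non-trivially, so the constant is $a_i$.

  For a set $I$ of indices, write $H_I \coloneqq \bigoplus_{i \in I}
  A_i^2$. We have shown that $Z_s$ is the union, over all $I$ with
  $\sum_{i \in I} a_i = s$, of the sets
  \[ U_I \coloneqq \{P \in \Gr(2, H_I) : y_i^{a_i} \neq 0
     \text{ for all } i \in I \text{ and all non-zero } y \in P\}. \]
  Each $U_I$ is open in $\Gr(2, H_I)$, since it parameterizes
  projective lines which avoid a closed subset of $\bP(H_I)$. It is
  non-empty, since it contains the image of any map $\bC^2 \to
  \bigoplus_{i \in I} V_i$ with injective components. So the closure
  of $Z_s$ is the union of these $\Gr(2, H_I)$. None of them contains
  another, because no two distinct index sets with the same sum are
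  nested.

  Hence the number of irreducible components of the closure of $Z_s$
  is the coefficient of $t^s$ in $\prod_i (1 + t^{a_i})$. This
  polynomial determines $\ba$: its lowest non-constant term gives the
  smallest part with its multiplicity, and we may divide by the
  corresponding factors and repeat.
\end{proof}

\section{The cohomology ring}
\label{sec:cohomology}

\subsection{Intersection numbers}
\label{sec:intersections}

\subsubsection{}

Cohomology has complex coefficients. G\"ottsche's formula
\cite{Goettsche} says that, as graded vector spaces,
\begin{equation} \label{eq:goettsche}
  H^*(S^{[n]}) \cong F_n(W), \qquad W_i^{j+2i-2} = H^j(S).
\end{equation}

For the rest of this subsection, assume $b_1(S) = 0$ and $n \ge 2$.
Let $\rho\colon S^{[n]} \to S^{(n)}$ be the Hilbert--Chow morphism to
the symmetric power, and let $2\delta$ be the class of its exceptional
divisor. For $D \in H^2(S)$, the sum of its $n$ pullbacks to $S^n$
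descends along the quotient map $p\colon S^n \to S^{(n)}$. Let $D_n$
be the pullback of the resulting class along $\rho$. Then
$H^1(S^{[n]}) = 0$, and every class in $H^2(S^{[n]})$ has the form
$D_n + s\delta$ for unique $D \in H^2(S)$ and $s \in \bC$ \cite[\S
  6]{Beauville}. Write $K$ for the canonical class of $S$ and
\[ q \coloneqq \int_S D^2, \]
a non-degenerate quadratic form on $H^2(S)$.

\subsubsection{}

\begin{lemma} \label{lem:expansion}
  Suitably normalized, the top form of $H^*(S^{[n]})$ is
  \begin{equation} \label{eq:expansion}
    f_n(D, s) = q^n - 2n(n-1)\, q^{n-1} s^2
      + \tfrac{2}{3} n(n-1)\, q^{n-2} (D \cdot K)\, s^3 + O(s^4).
  \end{equation}
\end{lemma}

These intersection numbers are standard; we include the calculation
for completeness.

\begin{proof}
  Let $Y \subset S^n$ be the open set of tuples with at least $n-1$
  distinct entries. Its complement has dimension $\le 2n-4$, and the
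  diagonals $\Delta_{ij}$ are disjoint in $Y$. Let $\widetilde Y \to
  Y$ be their blow-up, with exceptional divisors $E_{ij}$. Then
  $\rho^{-1}(Y/\fS_n) = \widetilde Y/\fS_n$, and $\delta$ pulls back
  to $\sum_{i<j} E_{ij}$ \cite[\S 6]{Beauville}.

  The normal bundle of $\Delta_{ij} \cong S \times S^{n-2}$ is the
  tangent bundle of the first factor. By the Segre class formula
  \cite[Corollary 4.2.2]{Fulton}, $E_{ij}^k$ pushes forward to the
  class $\gamma_k$ on $\Delta_{ij}$, where
  \[ \gamma_1 = 0, \qquad \gamma_2 = -1, \qquad \gamma_3 = K. \]
  So, for $k = 1, 2, 3$, the equality of rational Chow classes
  \[ n! \, \rho_*(\delta^k) = p_* \sum_{i<j} \gamma_k \cap [\Delta_{ij}] \]
  holds on $Y/\fS_n$. It then holds on all of $S^{(n)}$, because $2n-k
  > 2n-4$. The class $D_n$ corresponds on $\Delta_{ij}$ to $2D$ on the
  first factor plus $D$ on each of the others. By the projection
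  formula, modulo $s^4$,
  \begin{align*}
    n! \int_{S^{[n]}} e^{D_n + s\delta}
    &\equiv \Big(\frac{q}{2}\Big)^n + \binom{n}{2} \Big(\frac{q}{2}\Big)^{n-2}
      \int_S e^{2D} \Big(-\frac{s^2}{2} + \frac{s^3}{6} K\Big) \\
    &= \Big(\frac{q}{2}\Big)^n + \binom{n}{2} \Big(\frac{q}{2}\Big)^{n-2}
      \Big(-q s^2 + \frac{D \cdot K}{3} s^3\Big).
  \end{align*}
  Multiplying by $2^n$ gives \eqref{eq:expansion}.
\end{proof}

\subsubsection{}

\begin{proposition} \label{prop:indecomposable}
  If $b_1(S) = 0$ and $n \ge 2$, then $f_n$ is indecomposable.
\end{proposition}

\begin{proof}
  Suppose $f_n = gh$ is a splitting. Writing $b \coloneqq b_2(S) \ge 1$,
  \begin{equation} \label{eq:dimension-count}
    \dim E(g) + \dim E(h) \le b + 1.
  \end{equation}
  We derive a contradiction in each of three cases.
  \begin{itemize}
  \item ($b \ge 3$) Here $q$ is irreducible. So the restrictions of
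    $g$ and $h$ to $s = 0$ are positive powers of $q$, up to scalars.
    Since $q$ is non-degenerate, $E(g)$ and $E(h)$ both have dimension
    $\ge b$. This contradicts \eqref{eq:dimension-count}.

  \item ($b = 2$) Choose coordinates in which $q = xy$. By
    \eqref{eq:dimension-count}, each of $g$ and $h$ is a form in at
    most two variables, hence a product of linear forms. Since
    $f_n|_{s=0} = x^n y^n$,
    \[ f_n = \prod_{i=1}^n (x + \lambda_i s) \prod_{j=1}^n (y + \mu_j s) \]
    for some $\lambda_i, \mu_j \in \bC$. There is no term linear in
    $s$, so $\sum_i \lambda_i = \sum_j \mu_j = 0$. The coefficient of
    $x^{n-1} y^{n-1} s^2$ is then $(\sum_i \lambda_i)(\sum_j \mu_j) =
    0$. But by \eqref{eq:expansion} it is $-2n(n-1)$.

  \item ($b = 1$) Here $c_2(S) = 3$ and $\chi(\cO_S) = 1$, so $K^2 =
    9$ by Noether's formula. Put $D = -xK/3$. Then $q = x^2$ and $D
    \cdot K = -3x$, so
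    \[ f_n = x^{2n} - 2n(n-1)\, x^{2n-2} s^2 - 2n(n-1)\, x^{2n-3} s^3 + O(s^4). \]
    Write $f_n = \prod_{i=1}^{2n} (x + \lambda_i s)$. Newton's
    identities give
    \[ \sum_i \lambda_i = 0, \qquad \sum_i \lambda_i^2 = 4n(n-1),
       \qquad \sum_i \lambda_i^3 = -6n(n-1). \]
    By \eqref{eq:dimension-count}, $g$ and $h$ are powers of linear
    forms, say of degrees $n-d$ and $n+d$ with $d \in \bZ$. By the
    first equation, there is a $\tau \in \bC$ such that the
    $\lambda_i$ consist of $n-d$ copies of $(n+d)\tau$ and $n+d$
    copies of $-(n-d)\tau$. The other two equations become
    \[ (n^2 - d^2)\tau^2 = 2(n-1), \qquad 2d(n^2 - d^2)\tau^3 = -3(n-1). \]
    Hence $d\tau = -3/4$, and eliminating $\tau$ yields
    \[ 9n^2 = d^2 (32n - 23). \]
    The rational number $r \coloneqq 3n/|d|$ satisfies $r^2 = 32n -
    23$, so it is an integer. It divides $3n$, hence also $96n = 3r^2
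    + 69$, hence also $69$. But the squares of $1, 3, 23, 69$ are $1,
    9, 17, 25$ modulo $32$, while $r^2 \equiv 9$. So $r = 3$ and $n =
    1$, a contradiction. \qedhere
  \end{itemize}
\end{proof}

\subsection{Recovering the partition}

\subsubsection{}

\begin{theorem} \label{thm:cohomology}
  If $H^*(S^{[\ba]}) \cong H^*(S^{[\bb]})$ as graded algebras, then
  $\ba = \bb$.
\end{theorem}

\begin{proof}
  Suppose $b_1(S) > 0$. Then the sequence $W$ in \eqref{eq:goettsche}
  satisfies the hypotheses of Lemma~\ref{lem:fock}, and
  $H^*(S^{[\ba]}) \cong F_\ba(W)$ by the K\"unneth formula. So the
  Betti numbers already determine $\ba$.

  Suppose $b_1(S) = 0$. By \eqref{eq:top-form-product}, the top form
  of $H^*(S^{[\ba]})$ has a splitting into factors $f_{a_i}$, where
  $f_1 \coloneqq q$. For $a_i \ge 2$, the factor $f_{a_i}$ is
  indecomposable of degree $2a_i \ge 4$ by
  Proposition~\ref{prop:indecomposable}. The factors $f_1$ contribute
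  only indecomposables of degree $\le 2$. By
  Lemma~\ref{lem:unique-splitting}, the graded algebra therefore
  determines all parts $a_i \ge 2$, with multiplicity. Its top degree
  $4\sum_i a_i$ then determines the number of parts equal to $1$.
\end{proof}

\subsubsection{}

\begin{remark}
  The second half of the proof allows the surface to vary from factor
  to factor. Namely, if all the surfaces $S_i$ and $T_j$ have $b_1 =
  0$, and $\prod_i S_i^{[a_i]}$ and $\prod_j T_j^{[b_j]}$ have
  isomorphic graded cohomology rings, then $\ba = \bb$.
\end{remark}

\section{The derived category}
\label{sec:derived}

\subsection{Review of Hochschild--Serre cohomology}
\label{sec:HS}

\subsubsection{}

\begin{definition}
  Let $X$ be a smooth projective variety with diagonal $\Delta\colon X
  \to X \times X$. For $k \in \bZ$, its {\it Hochschild--Serre
    cohomology} is
  \[ \HS_k^j(X) \coloneqq \Ext^j_{X \times X}(\Delta_*\cO_X, \Delta_*\omega_X^k). \]
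  For $k = 0$, this is the Hochschild cohomology algebra $\HH^*(X)$.
\end{definition}

Our grading differs from that of \cite{BFK} by a shift of $k \dim X$.

\subsubsection{}
\label{sec:HS-properties}

We use the following standard properties.
\begin{itemize}
\item A $\bC$-linear exact equivalence $D^b(X) \simeq D^b(X')$ induces
  graded isomorphisms $\HS_k^*(X) \cong \HS_k^*(X')$ for all $k$. For
  $k = 0$, this is an isomorphism of algebras \cite[Theorem
    2.1.8]{Orlov}.
\item There is a K\"unneth isomorphism $\HS_k^*(X \times X') \cong
  \HS_k^*(X) \otimes \HS_k^*(X')$. For $k = 0$, it is multiplicative.
\item There is a Hochschild--Kostant--Rosenberg decomposition
  \begin{equation} \label{eq:HKR}
    \HS_k^j(X) \cong \bigoplus_{p+r=j} H^p(X, \wedge^r T_X \otimes \omega_X^k).
  \end{equation}
  For $k = 0$, it can be chosen to be an isomorphism of algebras,
  where the right hand side carries the wedge product \cite{CVdB}.
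\end{itemize}

\subsubsection{}

The analogue of \eqref{eq:goettsche} is the following, stated in our
grading.

\begin{theorem}[Belmans--Fu--Krug \cite{BFK}]
  For every $k \in \bZ$, there are isomorphisms of graded vector
  spaces
  \begin{equation} \label{eq:BFK}
    \HS_k^*(S^{[n]}) \cong F_n(W(k)), \qquad
    W(k)_i^{j+2i-2} \coloneqq \HS^j_{1+(k-1)i}(S).
  \end{equation}
\end{theorem}

Consequently, $D^b(S^{[\ba]})$ determines the graded vector spaces
$F_\ba(W(k))$ for all $k \in \bZ$.

\subsubsection{}
\label{sec:untwisted}

We need only a small part of the algebra structure on
$\HH^*(S^{[n]})$. There is a Fourier--Mukai equivalence $D^b(S^{[n]})
\simeq D^b([S^n/\fS_n])$ \cite{BKR, Haiman}. For a finite group $G$
acting on a smooth projective variety $Y$,
\[ \HH^*([Y/G]) = \Big(\bigoplus_{g \in G}
   \Ext^*_{Y \times Y}(\cO_{\Gamma_1}, \cO_{\Gamma_g})\Big)^G, \]
where $\Gamma_g$ is the graph of $g$; see e.g.\ \cite{ACH}. The summand
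for $g = 1$ is the subalgebra $\HH^*(Y)^G$. We obtain an injective
homomorphism of graded algebras
\[ \big(\HH^*(S)^{\otimes n}\big)^{\fS_n} \hookrightarrow \HH^*(S^{[n]}). \]
For $v \in \HH^2(S)$, let $v_n \in \HH^2(S^{[n]})$ be the image of the
sum of the $n$ elements $1 \otimes \cdots \otimes v \otimes \cdots
\otimes 1$. The linear map $v \mapsto v_n$ is injective.

If $\HH^1(S) = 0$, then \eqref{eq:BFK} for $k = 0$ gives
$\HH^1(S^{[n]}) = 0$ and
\begin{equation} \label{eq:HH2}
  \dim \HH^2(S^{[n]}) = \dim \HH^2(S) + h^0(\omega_S^{-1}), \qquad n \ge 2.
\end{equation}

\subsection{Large twists}
\label{sec:large-twists}

\subsubsection{}

\begin{theorem} \label{thm:derived}
  If $D^b(S^{[\ba]}) \simeq D^b(S^{[\bb]})$, then $\ba = \bb$.
\end{theorem}

The proof occupies the rest of the paper. Write $\omega \coloneqq
\omega_S$.

\subsubsection{}

\begin{lemma} \label{lem:h0}
  Theorem~\ref{thm:derived} holds if $h^0(\omega^k)$ is unbounded as
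  $k$ ranges over $\bZ$.
\end{lemma}

\begin{proof}
  The degree-$0$ part of $F_n(W(k))$ is $\Sym^n H^0(\omega^k)$. So the
  degree-$0$ part of $F_\ba(W(k))$ has dimension $\prod_i \binom{N +
    a_i - 1}{a_i}$, where $N = h^0(\omega^k)$. Apply
  Lemma~\ref{lem:binomial}.
\end{proof}

\subsubsection{}

\begin{lemma} \label{lem:h1}
  Theorem~\ref{thm:derived} holds if $K^2 \neq 0$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:h0}, we may assume $h^0(\omega^k)$ is bounded. By
  Serre duality, so is $h^2(\omega^k)$. Since $K^2 \neq 0$,
  Riemann--Roch forces $h^1(\omega^k) \to \infty$ as $|k| \to \infty$.

  If both a positive and a negative power of $\omega$ had non-zero
  sections, then $\omega$ would be torsion, which is impossible. So
  there is a sign $\epsilon$ such that $H^0(\omega^k) = 0$ whenever
  $\epsilon k > 0$. Fix such a $k$. All the integers $1 + (k-1)i$, for
  $i \ge 1$, have the same sign as $k$. Therefore $W(k)_i$ lies in
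  degrees $\ge 2i-1$. Since $2i-1 > i$ for $i \ge 2$, the space
  $F_n(W(k))$ lies in degrees $\ge n$, and its degree-$n$ part is
  $\wedge^n \HS_k^1(S)$.

  Set $N_k \coloneqq \dim \HS_k^1(S)$, so that $N_k \ge h^1(\omega^k)$
  by \eqref{eq:HKR}. For $\epsilon k \gg 0$, the lowest non-zero
  graded piece of $F_\ba(W(k))$ has dimension $\prod_i
  \binom{N_k}{a_i}$. As $N_k$ is unbounded, Lemma~\ref{lem:binomial}
  applies.
\end{proof}

\subsection{The remaining surfaces}
\label{sec:remaining}

\subsubsection{}
\label{sec:list}

From now on, assume that $K^2 = 0$ and that $h^0(\omega^k)$ is bounded
for $k \in \bZ$. We use the Enriques classification \cite{BHPV}. If
$S$ has Kodaira dimension $0$, then it is minimal because $K^2 = 0$.
Otherwise $S$ has Kodaira dimension $-\infty$ and is not $\bP^2$. It
is then an $r$-fold blow-up of a $\bP^1$-bundle over a curve of genus
$g$, with $8(1-g) = r$. Hence $S$ is one of the following:
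\begin{enumerate}
\item an abelian surface, a bielliptic surface, or a $\bP^1$-bundle
  over an elliptic curve;
\item a K3 surface or an Enriques surface;
\item a rational surface.
\end{enumerate}
In each case, we show that the graded algebra $\HH^*(S^{[\ba]})$
determines $\ba$.

\subsubsection{}

\begin{lemma} \label{lem:HH1}
  Theorem~\ref{thm:derived} holds if $\HH^1(S)$ and $\HH^2(S)$ are both
  non-zero. In particular, it holds for abelian surfaces, bielliptic
  surfaces, and $\bP^1$-bundles over elliptic curves.
\end{lemma}

\begin{proof}
  The first claim is Lemma~\ref{lem:fock} for the sequence $W(0)$.

  All three types of surfaces have $H^1(\cO_S) \neq 0$. By
  \eqref{eq:HKR}, it suffices to show that $H^1(T_S) \neq 0$. For
  abelian and bielliptic surfaces, $\cO_S$ is a direct summand of
  $T_S$. For a $\bP^1$-bundle $\pi$ over an elliptic curve, use the
  exact sequence
  \[ 0 \to T_\pi \to T_S \to \cO_S \to 0. \]
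  Since $R^1\pi_*T_\pi = 0$, we have $H^2(T_\pi) = 0$, so $H^1(T_S)$
  surjects onto $H^1(\cO_S)$.
\end{proof}

\subsubsection{}

\begin{lemma}
  Theorem~\ref{thm:derived} holds for K3 surfaces and Enriques
  surfaces.
\end{lemma}

\begin{proof}
  If $S$ is a K3 surface, then $X = S^{[\ba]}$ is holomorphic
  symplectic \cite{Beauville}. As observed in \cite{HNW}, the
  isomorphism $T_X \cong \Omega_X$ and the multiplicative form of
  \eqref{eq:HKR} give $\HH^*(X) \cong H^*(X)$ as graded algebras.
  Apply Theorem~\ref{thm:cohomology}.

  Let $S$ be an Enriques surface. By \eqref{eq:HKR},
  \[ \HH^1(S) = 0, \qquad \HH^2(S) \cong H^1(T_S) \cong \bC^{10},
     \qquad \HH^4(S) \cong H^2(\omega^{-1}) \cong \bC. \]
  Since $\omega^{-1} \cong \omega$, the quadratic form $Q(v) \coloneqq
  v^2$ on $\HH^2(S)$ is non-degenerate by Serre duality. In particular
  it is irreducible. As $h^0(\omega^{-1}) = 0$, \eqref{eq:HH2} shows
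  that $v \mapsto v_n$ is an isomorphism onto $\HH^2(S^{[n]})$.

  The space $W(0)_i$ lies in degrees $\le 2i+2$, and $2i+2 < 4i$ for
  $i \ge 2$. So the highest non-zero graded piece of $\HH^*(S^{[n]})$
  is the line $\Sym^n \HH^4(S)$, in degree $4n$. Since $v^3 = 0$,
  computing in the subalgebra of \S\ref{sec:untwisted} gives
  \[ (v_n)^{2n} = \frac{(2n)!}{2^n} (v^2)^{\otimes n}. \]
  Hence the top form of $\HH^*(S^{[n]})$ is $Q^n$. By
  \eqref{eq:top-form-product}, the top form of $\HH^*(S^{[\ba]})$ is
  $\prod_i Q_i^{a_i}$, where the $Q_i$ are copies of $Q$ in disjoint
  sets of variables. The multiplicities of its irreducible factors are
  the parts of $\ba$.
\end{proof}

\subsubsection{}

\begin{lemma}
  Theorem~\ref{thm:derived} holds for the rational surfaces of
  \S\ref{sec:list}.
\end{lemma}

\begin{proof}
  For $m \ge 0$, we have $\chi(\omega^{-m}) = 1$ because $K^2 = 0$,
  and $h^2(\omega^{-m}) = h^0(\omega^{m+1}) = 0$. So $h^0(\omega^{-m})
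  \ge 1$. If $\omega^{-m}$ had two independent sections, then
  $h^0(\omega^{-lm}) \ge l+1$ would be unbounded. Therefore
  \begin{equation} \label{eq:anticanonical}
    h^0(\omega^{-m}) = 1, \qquad h^1(\omega^{-m}) = h^2(\omega^{-m}) = 0,
    \qquad \forall m \ge 0.
  \end{equation}
  Riemann--Roch gives $\chi(T_S) = -10$, so $\dim \HH^2(S) \ge 10$. By
  Lemma~\ref{lem:HH1}, we may therefore assume $\HH^1(S) = 0$. By
  Lemma~\ref{lem:uniform}, it then suffices to show that
  $\HH^*(S^{[n]})$ is $n$-uniform for every $n \ge 1$.

  For $m \ge 0$, the space $H^2(T_S \otimes \omega^{-m})$ is dual to
  $H^0(\Omega_S \otimes \omega^{m+1})$. This vanishes, because
  positive tensor powers of $\Omega_S$ have no sections on a rational
  surface. Together with \eqref{eq:HKR} and \eqref{eq:anticanonical},
  we get
  \[ \HS_{-m}^j(S) = 0, \qquad \forall j \ge 3, \; m \ge 0. \]
  So $W(0)_i$ lies in degrees $\le 2i$, and by \eqref{eq:BFK},
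  $\HH^*(S^{[n]})$ lies in degrees $\le 2n$. In particular $y^{n+1} =
  0$ for all $y \in \HH^2(S^{[n]})$.

  The classes $v_n$ form a subspace $V \subset \HH^2(S^{[n]})$ of
  dimension $\ge 10$. It has codimension $\le 1$ by \eqref{eq:HH2} and
  \eqref{eq:anticanonical}. Finally, $v^2 \in \HH^4(S) = 0$, so in the
  subalgebra of \S\ref{sec:untwisted},
  \[ (v_n)^n = n! \, v^{\otimes n} \neq 0 \qquad \text{for } v \neq 0. \qedhere \]
\end{proof}

All surfaces in \S\ref{sec:list} have now been treated, and
Theorem~\ref{thm:derived} is proved. \qed

\phantomsection
\end{document}
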